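# A Short Proof of the Maximal Guessing Coupling Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two memoryless sources can be coupled in many ways. Under the most favorable coupling, how well can the second be guessed from the first? Yu and Tan showed that the success probability tends to one or to zero according to which source has the larger entropy, and they bounded the exponents in both cases. We give a short, self-contained proof of their theorem, including all of its bounds. The direct part multiplies two expressions for the mass left over by a maximal packing. The converse rests on one application of the Cauchy–Schwarz inequality. No random codes, typical sets, or tail estimates are used.

## I. Introduction

To couple $P_X$ and $P_Y$ is to choose a joint distribution with these marginals. How close to one can $\mathbb P\{Y=f(X)\}$ be made if both the coupling and the function $f$ may be chosen? Yu and Tan [1] named this the *maximal guessing coupling problem*. Their main result on it, [1, Theorem 2], describes its behavior for product marginals, and it underlies their results on minimum entropy coupling and on channel capacity with an input distribution constraint. This is the theorem we reprove. The closest earlier arguments are the following.

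1. *Random coding and typicality:* The proof in [1] first shows that the problem is equivalent to distribution approximation in total variation. It then takes the direct part from [2] and its exponent from the analysis of i.i.d. codes in [3]. The converse uses size and probability estimates for typical sets. Valizadeh and Gohari [4] later gave a one-shot approximation bound with a stronger direct exponent, using a random mapping and Riesz–Thorin interpolation.

2. *Greedy filling:* Han [2, Sec. 2.1], following Nagaoka, fills each target probability greedily with source probabilities; see [5] for uniform targets and [6] for the bin-packing viewpoint. Both alphabets are first truncated at information-spectrum thresholds. To get an exponent, one bounds the discarded tails by large deviations and then tunes the thresholds.

3. *Inverse-transform mappings:* These are among the constructions used in [7] to study approximation under Rényi divergences. Recently, Li, Chen, and Asoodeh [8, proof of Theorem 4] used the corresponding coupling to bound the guessing error by $(|\mathcal Y|-1)\max_x P_X(x)$. This bound is very simple, but for product marginals it does not cover the whole range $H(X)>H(Y)$.

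Our direct part is closest to the second approach, from which we borrow the greedy filling. The difference is that nothing is truncated, so there is no tail to estimate and no threshold to tune. The leftover mass is reassigned as in the usual construction of a maximal coupling [9]. Deriving Rényi-entropy converses from Hölder-type inequalities is also an established idea; see, e.g., [10].

### A. Main Contributions

1. We prove two one-shot bounds (Lemma 1), each in a few lines from the definition of the problem. The key step is to *square* the leftover mass of a packing, counting it once as unplaced items and once as unused room.

2. We deduce every statement of [1, Theorem 2] from these bounds. No earlier result on couplings or distribution approximation is invoked. The resulting estimates hold at every blocklength with no prefactor.

### B. Notation

Alphabets are finite and logarithms are natural. For a distribution $P$ and $\alpha\ge0$, let
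$$S_\alpha(P):=\sum_{x:P(x)>0}P(x)^\alpha .$$
The Rényi entropy is $H_\alpha(X):=\frac1{1-\alpha}\log S_\alpha(P_X)$, extended continuously to $\alpha=1$ by the Shannon entropy $H(X)$. The $n$-fold product $P_X^n$ satisfies
$$S_\alpha(P_X^n)=S_\alpha(P_X)^n=e^{n(1-\alpha)H_\alpha(X)}. \tag{1}$$
The binary entropy function is denoted by $h$.

### C. Preliminaries

**Definition 1** ([1]). Let $C(P_X,P_Y)$ be the set of couplings of $P_X$ and $P_Y$. The *maximal guessing probability* is
$$\mathcal G(P_X,P_Y):=\max_{P_{XY}\in C(P_X,P_Y)}\ \max_{f:\mathcal X\to\mathcal Y}\mathbb P\{Y=f(X)\}.$$
We abbreviate $\mathcal G_n:=\mathcal G(P_X^n,P_Y^n)$ and set
$$\overline{\mathsf E}:=\liminf_{n\to\infty}-\frac1n\log(1-\mathcal G_n),\qquad \mathsf E:=\liminf_{n\to\infty}-\frac1n\log\mathcal G_n .$$

## II. Maximal Guessing Coupling

### A. Memoryless Sources

The theorem of Yu and Tan reads as follows. It is deduced from Lemma 1 in the Appendix.

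**Theorem 1** (Maximal Guessing Coupling [1, Theorem 2]). *For any $P_X$ and $P_Y$, the following statements hold.*

1. *When $H(X)>H(Y)$, the error $1-\mathcal G_n$ vanishes at least exponentially fast, and*
$$\overline{\mathsf E}\ge\frac12\max_{t\in[0,1]}t\big(H_{1+t}(X)-H_{1-t}(Y)\big). \tag{2}$$

2. *When $H(X)<H(Y)$, the probability $\mathcal G_n$ vanishes exponentially fast, and*
$$\log|\mathcal Y|\ge\mathsf E\ge\sup_{\epsilon\in(0,1)}\min\big\{\delta_\epsilon(P_X),\ \delta_\epsilon(P_Y),\ (1-\epsilon)H(Y)-(1+\epsilon)H(X)\big\}, \tag{3}$$
*where $\delta_\epsilon(P):=\frac13\epsilon^2\min_{x:P(x)>0}P(x)$.*

3. *When $H(X)=H(Y)$, every $n$ satisfies $\mathcal G_n\ge\mathcal G(P_X,P_Y)^n$.*

*Remark 1.* Our proof shows that the constant $\frac13$ in $\delta_\epsilon$ can be raised to $\frac12$.

### B. One-shot Bounds

The error probability and the success probability obey the same bound, with the roles of the two distributions exchanged.

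**Lemma 1** (One-shot Guessing Bounds). *For any distributions $P$ on $\mathcal X$ and $Q$ on $\mathcal Y$, and any $t\in[0,1]$,*
$$\big(1-\mathcal G(P,Q)\big)^2\le S_{1+t}(P)\,S_{1-t}(Q), \tag{4}$$
$$\mathcal G(P,Q)^2\le S_{1-t}(P)\,S_{1+t}(Q). \tag{5}$$

*Proof.* Symbols of probability zero affect neither side, so we delete them.

*Proof of (4):* Regard each $x$ as an item of size $P(x)$ and each $y$ as a bin of capacity $Q(y)$. Place items in bins, in any order and without exceeding any capacity, until no remaining item fits anywhere. Let $\mathcal U$ be the set of unplaced items, and let $r(y)$ be the unused room in bin $y$. The total size and the total capacity both equal one, so
$$\Delta:=\sum_{x\in\mathcal U}P(x)=\sum_y r(y). \tag{6}$$

Let $f(x)$ be the bin containing $x$, with $f$ arbitrary on $\mathcal U$. Draw $X\sim P$. If $X\notin\mathcal U$, set $Y=f(X)$; otherwise, draw $Y$ from $r/\Delta$. Then $\mathbb P\{Y=y\}=(Q(y)-r(y))+r(y)=Q(y)$. Hence this is a coupling, and $1-\mathcal G(P,Q)\le\Delta$.

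No unplaced item fits in any bin. Thus, for all $x\in\mathcal U$ and all $y$,
$$r(y)\le\min\{P(x),Q(y)\}\le P(x)^tQ(y)^{1-t}.$$
Multiplying the two sums in (6) now gives
$$\Delta^2=\sum_{x\in\mathcal U}\sum_yP(x)\,r(y)\le\sum_{x}\sum_yP(x)^{1+t}Q(y)^{1-t},$$
which proves (4).

*Proof of (5):* Take an optimal coupling and function, and put $a(x):=\mathbb P\{X=x,\,Y=f(x)\}$. With all sums over $\{x:a(x)>0\}$, we have
$$\mathcal G(P,Q)^2=\Big(\sum_xa(x)\Big)^2\le\Big(\sum_xa(x)^{1-t}\Big)\Big(\sum_xa(x)^{1+t}\Big)\le S_{1-t}(P)\sum_xa(x)\,Q(f(x))^t,$$
where the first inequality is Cauchy–Schwarz, and the second follows from $a(x)\le P(x)$ and $a(x)\le Q(f(x))$. The last sum equals $\mathbb E\big[Q(Y)^t\,1\{Y=f(X)\}\big]$, which is at most $\mathbb E[Q(Y)^t]=S_{1+t}(Q)$. ∎

## III. Conclusion and Future Work

The maximal guessing coupling theorem reduces to the two inequalities of Lemma 1, whose right-hand sides are multiplicative over product distributions. The proof also shows that every maximal packing achieves the exponent in (2), regardless of the order in which it is built. We have not tried to optimize the exponents. It would be interesting to know how much is gained by choosing the packing order well.

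## Appendix: Proof of Theorem 1

*Proof of Statement 1):* Apply (4) to $P_X^n$ and $P_Y^n$. By (1), for all $n$ and all $t\in[0,1]$,
$$1-\mathcal G_n\le e^{-\frac{nt}2\left(H_{1+t}(X)-H_{1-t}(Y)\right)}.$$
This gives (2). As $t\downarrow0$, the entropy difference tends to $H(X)-H(Y)>0$, so the exponent is positive.

*Proof of Statement 2):* In the same way, (5) gives
$$\mathcal G_n\le\big(S_{1-t}(P_X)\,S_{1+t}(P_Y)\big)^{n/2}=e^{-\frac{nt}2\left(H_{1+t}(Y)-H_{1-t}(X)\right)}, \tag{7}$$
which decays exponentially for small $t>0$. Always guessing a most likely sequence shows that $\mathcal G_n\ge|\mathcal Y|^{-n}$, and hence $\mathsf E\le\log|\mathcal Y|$.

It remains to choose $t$ in (7) so as to obtain the explicit lower bound in (3). Fix $\epsilon\in(0,1)$. We may assume $(1-\epsilon)H(Y)\ge(1+\epsilon)H(X)$, since otherwise the minimum in (3) is negative. In particular,
$$H(Y)\ge(1+\epsilon)^2H(X). \tag{8}$$
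Let $m$ be the smallest positive value taken by $P_X$ or $P_Y$. As $Y$ is not constant, $m\le\frac12$. Since $\min\{\delta_\epsilon(P_X),\delta_\epsilon(P_Y)\}=\epsilon^2m/3$, it suffices to show
$$\mathcal G_n\le e^{-n\epsilon^2m/2}. \tag{9}$$

If $X$ is constant, then so is the guess. Hence $\mathcal G_n\le(1-m)^n$, and (9) holds. Otherwise, $P_X$ takes some value $p\in[m,\frac12]$, so with $\ell:=\log\frac1m$,
$$H(X)\ge h(p)\ge h(m)\ge m\ell. \tag{10}$$

Choose $t:=\frac1\ell\log(1+\epsilon)$, which lies in $(0,1)$. For $u\in[m,1]$, let $\theta:=\frac1\ell\log\frac1u\in[0,1]$. Bernoulli's inequality $c^\theta\le1+\theta(c-1)$, valid for $c>0$, gives
$$u^{-t}=(1+\epsilon)^\theta\le1+\epsilon\theta,\qquad u^{t}=(1+\epsilon)^{-\theta}\le1-\frac{\epsilon\theta}{1+\epsilon}.$$
Take expectations with $u=P_X(X)$ in the first inequality and $u=P_Y(Y)$ in the second. Using $\log(1+z)\le z$, we obtain
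$$\log\big(S_{1-t}(P_X)\,S_{1+t}(P_Y)\big)\le\frac\epsilon\ell\Big(H(X)-\frac{H(Y)}{1+\epsilon}\Big)\le-\frac{\epsilon^2H(X)}{\ell}\le-\epsilon^2m,$$
where the last two steps follow from (8) and (10), respectively. Substituting this into (7) proves (9).

*Proof of Statement 3):* Take $n$ independent copies of an optimal coupling of $P_X$ and $P_Y$, and apply its optimal function to each coordinate. All $n$ guesses are correct with probability $\mathcal G(P_X,P_Y)^n$. ∎
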